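\documentclass[11pt]{amsart}
\usepackage{xcolor,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\etalchar}[1]{$^{#1}$}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\iso}{\cong}
\newcommand{\inner}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\bon}{\overline{1}}
\newcommand{\bk}{\overline{k}}
\newcommand{\umax}{u_{\max}}
\newcommand{\umin}{u_{\min}}
\DeclareMathOperator{\wt}{wt}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

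\begin{document}
\title[On the reduction theorem for KR crystals]{On the reduction theorem for higher level\\ Kirillov--Reshetikhin crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Lenart and Scrimshaw: in nonexceptional affine type, the level $\ell$ Demazure component of a tensor product of Kirillov--Reshetikhin (KR) crystals of level bounded by $\ell$ depends only on the maximal weight. The proof uses no Demazure crystals, and it treats perfect and nonperfect factors alike. The combinatorial $R$-matrix reduces the theorem to a comparison of $B^{r,s}$ with $(B^{r,1})^{\otimes s}$. We show that both components are generated, under the classical operators, by the same crystal of finite type.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}
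\label{sec:introduction}

\emph{Kirillov--Reshetikhin} (KR) \emph{crystals} $B^{r,s}$ are finite crystals attached to an affine Lie algebra $\g$, a classical node $r$, and a positive integer $s$. In the nonexceptional types, their existence is due to Okado and Schilling~\cite{OS08}, and type-by-type models were built in~\cite{FOS09}. The single-column crystals $B^{r,1}$ and their tensor products also have models that do not depend on the type~\cite{NS08,LNSSS17}. To bring these models to bear on larger $s$, Lenart and Scrimshaw proved the following reduction theorem, the main theorem of~\cite{LS19}. Take a tensor product $B$ of KR crystals of level bounded by $\ell$, and erase the first $\ell$ arrows of every $0$-string. Then the component $D_\ell(B)$ of the minimal element is determined by the maximal weight of $B$.

Their proof first decomposes the whole truncated crystal into \emph{Demazure crystals}. This takes five earlier results: the identification of perfect KR crystals with Demazure crystals~\cite{FSS07,ST12}, Naoi's extension to mixed levels~\cite{Naoi13}, the combinatorial excellent filtration~\cite{Joseph03,LLM02}, the similarity maps of~\cite{Okado13}, and the decomposition of $B \otimes B(\ell\Lambda_0)$ obtained from the energy function~\cite{ST12}. Blasiak's later work on the perfect case~\cite{Blasiak20} also starts from~\cite{FSS07,ST12}. We know of no other proof of the reduction theorem.

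The purpose of this paper is to prove the reduction theorem without any of these five results. Apart from the standard properties of KR crystals, we need only the list of classically highest weight elements of a single $B^{r,s}$. That list is the one by which $B^{r,s}$ was shown to exist in~\cite{OS08}, and it involves neither a level nor a tensor product.

The argument has two steps. First, $D_\ell(A \otimes B)$ depends on $B$ only through $D_\ell(B)$. As tensor factors commute, it is then enough to compare $B^{r,s}$ with $(B^{r,1})^{\otimes s}$. In type $A_n^{(1)}$ this already finishes the proof, since no $0$-arrow of either crystal survives. Second, we consider the component $Y$ of the maximal element for the nodes other than $r$. In both crystals, $Y$ contains all classically highest weight elements of $D_\ell$, and its top is highest weight for the node $r$ as well. A highest weight element determines its component, so the two copies of $D_\ell$ agree.

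Several ideas have precedents. The subdiagram $\{0,\dotsc,r-1\}$ is central in~\cite{FSS07}, which follows~\cite{FL06} in this respect. Splitting an end factor and reordering by $R$-matrices is a device from the work on one-dimensional sums~\cite{SS06,LOS12}. Lemma~\ref{lemma:rigid} is a form of the rank two criterion of~\cite[Prop.~2.4.4]{KKMMNN91}, and the first half of our proof of it is the polygon argument of~\cite{Eriksson96}.

Section~\ref{sec:background} collects the facts that we use, and Section~\ref{sec:results} contains the proof.

%=====================================================================
\section{Background}
\label{sec:background}

Throughout, $\g$ is of nonexceptional affine type, with nodes $I = \{0,\dotsc,n\}$ and labels $a_i, a_i^\vee$ as in~\cite{kac90}. Put $I_0 := I \setminus \{0\}$ and $c_r := \max(a_r/a_r^\vee, 1)$. We write $W_0$ for the classical Weyl group and $w_0$ for its longest element. Weights are taken modulo the null root. The weight $\Lambda_i$ has level $a_i^\vee$, where $a_0^\vee = 1$, and we identify the classical fundamental weights with $\omega_i := \Lambda_i - a_i^\vee \Lambda_0$. In particular, $\omega_0 = 0$.

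The tables of~\cite{kac90} show that $a_r^\vee c_r \in \{1,2\}$ for $r \in I_0$. The value $2$ occurs in exactly the following cases, where the $\epsilon_i$ are the usual coordinates on classical weights.
\begin{equation}
\label{eq:nodes}
\begin{array}{lll}
\text{(D)} & B_n^{(1)}, A_{2n-1}^{(2)} \text{ with } 2 \leq r \leq n; \quad D_n^{(1)} \text{ with } 2 \leq r \leq n-2; \quad & \alpha_0 = -\epsilon_1 - \epsilon_2, \\[2pt]
\text{(C)} & C_n^{(1)} \text{ with } 1 \leq r \leq n-1; & \alpha_0 = -2\epsilon_1, \\[2pt]
\text{(B)} & A_{2n}^{(2)} \text{ with } 1 \leq r \leq n; \quad D_{n+1}^{(2)} \text{ with } 1 \leq r \leq n-1; & \alpha_0 = -\epsilon_1.
\end{array}
\end{equation}
Here the subdiagram $\{0,\dotsc,r-1\}$ has type $D_r$, $C_r$, $B_r$, respectively, and is not joined to any node $i > r$. We have $\alpha_i = \epsilon_i - \epsilon_{i+1}$ for $0 < i < n$. Also $\omega_r = \epsilon_1 + \cdots + \epsilon_r$, except that $\omega_n$ is half of this sum in type $B_n^{(1)}$.

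%%%%%%%%%%
\subsection{Crystals}

We use the conventions of~\cite{LS19}. Thus $\varphi_i(b) = \varepsilon_i(b) + \inner{\alpha_i^\vee}{\wt(b)}$, and
\begin{equation}
\label{eq:tensor}
e_i(b \otimes b') = \begin{cases} e_i b \otimes b' & \text{if } \varepsilon_i(b) > \varphi_i(b'), \\ b \otimes e_i b' & \text{otherwise.} \end{cases}
\end{equation}
For several factors, one records $-^{\varphi_i}+^{\varepsilon_i}$ for each factor and cancels adjacent pairs $+-$. Then $f_i$ acts at the rightmost remaining $-$, and $e_i$ at the leftmost remaining $+$.

For $J \subseteq I$, a \defn{$J$-component} is a connected component for the arrows with colors in $J$. An element is \defn{$J$-highest} (resp.\ \defn{$J$-lowest}) if it is killed by $e_i$ (resp.\ $f_i$) for all $i \in J$. We say \defn{highest weight} when $J = I$, and we use the word \defn{classical} when $J = I_0$. By~\eqref{eq:tensor}, if $b \otimes b'$ is $J$-highest, then so is $b'$.

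A crystal is \defn{regular} if, for every $J \subsetneq I$, each $J$-component is the crystal of a finite-dimensional irreducible $U_q(\g_J)$-module. The highest weight crystals $B(\Lambda)$ are regular, and tensor products of regular crystals are regular.

\begin{lemma}
\label{lemma:rigid}
Let $n \geq 2$, and let $h$ be a highest weight element of a regular crystal.
\begin{itemize}
\item[(1)] Every element of the component of $h$ is sent to $h$ by a product of operators $e_i$.
\item[(2)] If $h'$ is a highest weight element of a regular crystal and $\wt(h') = \wt(h)$, then $h \mapsto h'$ extends to an isomorphism of their components.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Say that $y$ has depth $d$ if some product of $d$ operators $e_i$ sends it to $h$. We show by induction on $d$ that any nonzero $e_j y$ then has depth $d-1$; this is vacuous for $d = 0$. Choose $i$ so that $e_i y$ has depth $d-1$, and let $z$ be the $\{i,j\}$-highest element of the $\{i,j\}$-component of $y$. By weights, all routes from $y$ to $z$ using $e_i$ and $e_j$ have the same length $k$. The induction hypothesis, applied along a route through $e_i y$, shows that $z$ has depth $d-k$. A route through $e_j y$ now shows that $e_j y$ has depth $d-1$. So the depth is unique, and the elements having a depth are stable under all $e_j$ and $f_j$.

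(2) By induction on the depth, we define a map $\psi$ with $\psi(h) = h'$ that preserves $\wt$ and all $\varepsilon_j$, and commutes with all $e_j$. Given $y$ of depth $d > 0$, choose $i$ with $e_i y \neq 0$ and put $\psi(y) := f_i \psi(e_i y)$. Let $j \neq i$, and take $z$ as above. Then $\psi(z)$ is $\{i,j\}$-highest of weight $\wt(z)$, so $z \mapsto \psi(z)$ extends to an isomorphism $\chi$ of $\{i,j\}$-components. On elements of depth less than $d$, both $\chi$ and $\psi$ commute with $e_i$ and $e_j$, so they agree. Hence $\psi(y) = f_i\chi(e_i y) = \chi(y)$, which gives the required properties at $y$ for the colors $i$ and $j$. Exchanging $h$ and $h'$ yields the inverse map.
\end{proof}

We use the path model~\cite{Littelmann94,K96} once, and only in finite type. It realizes the crystal of an irreducible module by piecewise linear paths $\pi$ on $[0,1]$ starting at $0$. An element of extremal weight is the straight path to that weight. The operators $e_i$ and $f_i$ apply the reflection $s_i$ to the velocity on a subinterval and leave it unchanged elsewhere. With $H(\tau) := \inner{\alpha_i^\vee}{\pi(\tau)}$, we have
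\begin{equation}
\label{eq:path}
\varepsilon_i(\pi) = H(0) - \min H, \qquad\qquad \varphi_i(\pi) = H(1) - \min H.
\end{equation}

%%%%%%%%%%
\subsection{Kirillov--Reshetikhin crystals}

Let $B = \bigotimes_j B^{r_j,s_j}$. Its \defn{maximal weight} is $\lambda := \sum_j s_j \omega_{r_j}$, and it is of \defn{level bounded by $\ell$} if $s_j \leq c_{r_j}\ell$ for all $j$. The following properties are standard; see~\cite{FOS09} and~\cite[\S2.2--2.3]{OSS18}.
\begin{itemize}
\item[(K1)] $B$ is regular, and its weights lie in the convex hull of $W_0\lambda$. It has a unique element $\umax$ of weight $\lambda$ and a unique element $\umin$ of weight $w_0\lambda$, and these lie in one classical component.
\item[(K2)] Permuting the factors gives an isomorphic crystal (the combinatorial $R$-matrix).
\item[(K3)] Define $i^*$ by $\omega_{i^*} = -w_0\omega_i$ and $0^* = 0$. There is a bijection $\star$ from $B$ to the product in the reverse order with $(e_i b)^\star = f_{i^*} b^\star$ and $\wt(b^\star) = w_0 \wt(b)$ (the Lusztig involution).
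\end{itemize}

For $r$ as in~\eqref{eq:nodes}, define the following words for $1 \leq i \leq p$:
\begin{align*}
E_i(k) & := (e_{r-2i}^k \cdots e_2^k e_1^k)(e_{r-2i+1}^k \cdots e_3^k e_2^k)\, e_0^k, & p & := \lfloor r/2 \rfloor && \text{in case (D)}, \\
E_i(k) & := (e_{r-i}^{c_r k} \cdots e_2^{c_r k} e_1^{c_r k})\, e_0^k, & p & := r && \text{in cases (C) and (B)}.
\end{align*}
The first word changes the weight by $-k(\epsilon_{r-2i+1} + \epsilon_{r-2i+2})$, and the second by $-c_r k\,\epsilon_{r-i+1}$.

\begin{prop}[{\cite[\S4 and Erratum]{OS08}; see~\cite[(3.5)]{Okado07} for $D_n^{(1)}$}]
\label{prop:OS}
Let $r$ be as in~\eqref{eq:nodes}. The classically highest weight elements of $B^{r,s}$ are
\[
E_p(k_p) \cdots E_1(k_1)\, \umax, \qquad\qquad \lfloor s/c_r \rfloor \geq k_1 \geq \cdots \geq k_p \geq 0.
\]
\end{prop}

In~\cite{OS08} these words are written with divided powers and act on the KR module. They give one vector for each classical component, and the norm estimates proved there say that these vectors become classically highest weight elements at $q = 0$. Each divided power $e_i^{(k)}$ is applied to a vector killed by $f_i$, since $f_i$ would create a coordinate exceeding those of $s\omega_r$. It therefore acts as the $k$th power of the crystal operator, which gives the form stated above.

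%%%%%%%%%%
\subsection{Demazure arrows}

An arrow $b \to f_i b$ of $B$ is a \defn{level $\ell$ Demazure arrow} if $i \neq 0$ or $\varepsilon_0(b) \geq \ell$. It is a \defn{level $\ell$ dual Demazure arrow} if $i \neq 0$ or $\varphi_0(f_0 b) \geq \ell$. Following~\cite{LS19}, we let $D_\ell(B)$ be the component of $\umin$ for the Demazure arrows, and $DD_\ell(B)$ the component of $\umax$ for the dual Demazure arrows. By (K1), each contains both $\umin$ and $\umax$. An isomorphism between such components is an isomorphism of colored directed graphs that preserves weights.

Let $u$ be the highest weight element of $B(\ell\Lambda_0)$. By~\eqref{eq:tensor}, $e_i(b \otimes u)$ equals $e_i b \otimes u$ if $\varepsilon_i(b) > \ell\delta_{i,0}$, and is $0$ otherwise. So the arrows between elements of $B \otimes u$ are exactly the Demazure arrows. We use $b \mapsto b \otimes u$, which shifts weights by $\ell\Lambda_0$, to regard $D_\ell(B)$ as a full subgraph of the regular crystal $B \otimes B(\ell\Lambda_0)$. This subgraph is a union of classical components and is stable under every $e_i$.

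%=====================================================================
\section{Main results}
\label{sec:results}

Our main tool is the case of a single factor.

\begin{thm}
\label{thm:single}
If $s \leq c_r \ell$, then $D_\ell(B^{r,s}) \iso D_\ell\bigl( (B^{r,1})^{\otimes s} \bigr)$.
\end{thm}

The first lemma serves both in the proof of Theorem~\ref{thm:single} and in the passage to several factors.

\begin{lemma}
\label{lemma:replace}
Let $A$, $B$, $B'$ be tensor products of KR crystals. Then $D_\ell(A \otimes B) \subseteq A \otimes D_\ell(B)$. If $D_\ell(B) \iso D_\ell(B')$, then $D_\ell(A \otimes B) \iso D_\ell(A \otimes B')$ and $D_{\ell+1}(B) \iso D_{\ell+1}(B')$.
\end{lemma}

\begin{proof}
An arrow of $A \otimes (B \otimes u)$ either fixes the second factor or moves it along an arrow of $B \otimes u$. This gives the inclusion. An isomorphism $\psi \colon D_\ell(B) \to D_\ell(B')$ commutes with every $e_i$ and preserves weights, so it preserves $\varphi_i$ and sends $\umax \otimes u$ to $\umax \otimes u$. By~\eqref{eq:tensor}, the map $\mathrm{id}_A \otimes \psi$ commutes with every $e_i$, and we restrict it to the component of the maximal element. Finally, $D_{\ell+1}(B)$ is obtained by erasing the first arrow of each $0$-string of the graph $D_\ell(B)$ and taking the component of the maximal element.
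\end{proof}

So in proving Theorem~\ref{thm:single} we may assume $s \geq 2$ and $\ell = \lceil s/c_r \rceil$. Put $a := a_r^\vee$, and let $B$ be a tensor product of KR crystals of maximal weight $t\omega_r$, where $1 \leq t \leq s$. On classical weights, $-\alpha_0^\vee$ is a positive multiple of a dominant coroot, and it takes the value $at$ at $t\omega_r$. Hence (K1) gives
\begin{equation}
\label{eq:bound}
\varepsilon_0(b) + \varphi_0(b) \leq at \quad \text{for all } b \in B, \qquad\qquad \varepsilon_0(\umax) = at.
\end{equation}
In particular, if $at \leq \ell$, then $B$ has no Demazure $0$-arrow, and $D_\ell(B)$ is the classical crystal of highest weight $t\omega_r$.

For the next three lemmas, assume that $ac_r = 2$ and $n \geq 2$, and put $J := I \setminus \{r\}$. Let $Y(B)$ be the $J$-component of $x := \umax \otimes u$ in $B \otimes B(\ell\Lambda_0)$, and let $h(B)$ be its $J$-highest element. We have $\wt(x) = t\Lambda_r + (\ell - at)\Lambda_0$. If $at \leq \ell$, then $x$ is highest weight and $h(B) = x$. If $at > \ell$, then $x$ is $J$-lowest by~\eqref{eq:bound}. In that case $Y(B)$ is generated from $x$ by the $e_i$, and
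\begin{equation}
\label{eq:top}
Y(B) \subseteq D_\ell(B), \qquad\qquad \wt\bigl(h(B)\bigr) = (at - \ell)\Lambda_j + (c_r\ell - t)\Lambda_r,
\end{equation}
where $j = 1$ in case (D) with $r$ odd, and $j = 0$ otherwise. Indeed, the first term is the highest weight of a $J$-crystal of lowest weight $-(at-\ell)\Lambda_0$, and the second is forced because the level is $\ell$.

We call $B$ \defn{tame} if $h(B)$ is highest weight and every classically highest weight element of $D_\ell(B)$ lies in $Y(B)$.

\begin{lemma}
\label{lemma:KR_tame}
The crystal $B^{r,s}$ is tame.
\end{lemma}

\begin{proof}
Put $m := \lfloor s/c_r \rfloor \geq 1$, so that $as = \ell + m$. The words of Proposition~\ref{prop:OS} use only colors in $J$. Each $E_i(k_i)$ is applied to an element whose weight still has the first coordinate of $s\omega_r$, and in case (D) also the second. This weight pairs to $-as$ with $\alpha_0^\vee$, so the element has $\varepsilon_0 \geq \ell + m$. Since $k_i \leq m$, the power $e_0^{k_i}$ runs along Demazure arrows. Therefore $b \otimes u \in Y(B^{r,s})$ for every classically highest weight $b$.

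For $k_1 = \cdots = k_p = m$, the weight of $b$ is $m\omega_j + (s - c_r m)\omega_r$, and $s - c_r m = c_r\ell - s$. By~\eqref{eq:top}, $b \otimes u$ has the weight of $h(B^{r,s})$, so it equals $h(B^{r,s})$. Thus $h(B^{r,s})$ is also killed by $e_r$.
\end{proof}

\begin{lemma}
\label{lemma:strings}
Let $S$ be the $J$-component of $\umax$ in $B^{r,1}$. Then $\varepsilon_r(b) + \varphi_r(b) \leq 1$ for all $b \in S$.
\end{lemma}

\begin{proof}
If $r = n$, the classical type is $B_n$ or $C_n$, and $\lvert\inner{\alpha_n^\vee}{\beta}\rvert \leq 1$ for all $\beta \in W_0\omega_n$. So the bound holds on all of $B^{r,1}$ by (K1).

Let $r < n$. The operators with colors $i > r$ kill $\umax$ and commute with those with colors $i < r$, so $S$ is the $\{0,\dotsc,r-1\}$-component of $\umax$. The $\{0,\dotsc,r\}$-component of $\umax$ is of finite type, and $\umax$ has extremal weight in it because $\omega_r$ is a vertex of the convex hull in (K1). Realize this component by paths. The reflections $s_0,\dotsc,s_{r-1}$ act by signed permutations of $\epsilon_1,\dotsc,\epsilon_r$, so every path in $S$ has its velocities among the vectors $\pm\epsilon_1 \pm \cdots \pm \epsilon_r$. Each of these pairs to $\pm 1$ with $\alpha_r^\vee$. For $i = r$, the function $H$ in~\eqref{eq:path} therefore has total variation $1$, which proves the bound.
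\end{proof}

\begin{lemma}
\label{lemma:power_tame}
The crystal $B_t := (B^{r,1})^{\otimes t}$ is tame for $1 \leq t \leq s$.
\end{lemma}

\begin{proof}
We have $a = 2/c_r \leq s/c_r \leq \ell$, so $B_1$ is tame by~\eqref{eq:bound}. Suppose that $B_t$ is tame and $t < s$. Write $h := h(B_t)$ and $h' := h(B_{t+1})$. Then $\varphi_r(h)$ is $t$ or $c_r\ell - t$, so $\varphi_r(h) \geq 1$.

Since $h$ is highest weight, each $e_i$ sends $b \otimes h \in B^{r,1} \otimes h$ to $e_i b \otimes h$ or to $0$. If $e_r(b \otimes h) \neq 0$, then $\varepsilon_r(b) > \varphi_r(h) \geq 1$, and neither $b$ nor $e_r b$ lies in $S$ by Lemma~\ref{lemma:strings}. Thus
\begin{equation}
\label{eq:no_r}
\text{no $r$-arrow between elements of $B^{r,1} \otimes h$ has an endpoint in $S \otimes h$.}
\end{equation}
Note also that, for $b \in B^{r,1}$ and $y \in Y(B_t)$, the $J$-highest element in the $J$-component of $b \otimes y$ has the form $b' \otimes h$, with $b'$ in the $J$-component of $b$. This is because its second factor is $J$-highest and lies in $Y(B_t)$. Applied to the maximal element, this gives $h' \in S \otimes h$. So $e_r h' = 0$ by~\eqref{eq:no_r}, and $h'$ is highest weight.

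Now let $b \otimes y \in D_\ell(B_{t+1})$ be classically highest weight. Then $y$ is classically highest weight, and it lies in $D_\ell(B_t)$ by Lemma~\ref{lemma:replace}. Hence $y \in Y(B_t)$, and the $J$-component of $b \otimes y$ contains an element $b' \otimes h$. By Lemma~\ref{lemma:rigid}(1), a sequence of operators $e_i$ leads from $b' \otimes h$ to $h'$, necessarily inside $B^{r,1} \otimes h$. Follow it backwards from $h'$. A step with color in $J$ cannot leave $S \otimes h$, so by~\eqref{eq:no_r} the color $r$ never occurs. Therefore $b \otimes y \in Y(B_{t+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm \ref{thm:single}}]
Let $B := B^{r,s}$ and $B' := (B^{r,1})^{\otimes s}$. If $ac_r = 1$, then $as \leq \ell$, and by~\eqref{eq:bound} both components are the classical crystal of highest weight $s\omega_r$.

Let $ac_r = 2$ and $n \geq 2$, so that $as > \ell$. Both $B$ and $B'$ are tame by Lemmas~\ref{lemma:KR_tame} and~\ref{lemma:power_tame}. By~\eqref{eq:top}, the highest weight elements $h(B)$ and $h(B')$ have the same weight. Lemma~\ref{lemma:rigid}(2) gives an isomorphism of their components in $B \otimes B(\ell\Lambda_0)$ and $B' \otimes B(\ell\Lambda_0)$, and it carries $Y(B)$ onto $Y(B')$. By tameness and~\eqref{eq:top}, $D_\ell(B)$ is the union of the classical components that meet $Y(B)$, and likewise for $B'$. So the isomorphism carries $D_\ell(B)$ onto $D_\ell(B')$.

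Only type $A_2^{(2)}$ remains. There $\ell = s$, and we write the map down. In the coordinate model (\cite{KKM94}, with $n = 1$), $B^{1,s}$ consists of the pairs $(k,\bk) \in \ZZ_{\geq 0}^2$ with $d := s - k - \bk \geq 0$. Such a pair has weight $(k - \bk)\omega_1$ and $\varepsilon_0 = d + 2\max(k - \bk, 0)$. We have $f_1(k,\bk) = (k-1,\bk+1)$, while $f_0(k,\bk)$ is $(k+1,\bk)$ if $k \geq \bk$ and $(k,\bk-1)$ otherwise; pairs outside the set are read as $0$. Write $1$, $\bon$, $\emptyset$ for $(1,0)$, $(0,1)$, $(0,0)$ in $B^{1,1}$, and define an injection $\psi \colon B \to B'$ by
\[
\psi(k,\bk) := \bon^{\otimes g} \otimes \emptyset^{\otimes \eta} \otimes 1^{\otimes (g+k)} \otimes \bon^{\otimes \bk}, \qquad\qquad d = 2g + \eta, \quad \eta \in \{0,1\}.
\]
This element has $1$-signature $+^{g} -^{g+k} +^{\bk}$ and $0$-signature $-^{d} +^{d+2k} -^{2\bk}$. Hence $\psi$ preserves weights and commutes with $e_1$ and $f_1$. For $k \geq \bk$, it preserves $\varepsilon_0$ and commutes with $f_0$. For $k < \bk$, both $(k,\bk)$ and its image have $\varepsilon_0 \leq d < s$, so neither lies on a Demazure $0$-arrow. Thus $\psi$ matches the Demazure arrows at each $b$ with those at $\psi(b)$, and it restricts to an isomorphism $D_s(B) \to D_s(B')$.
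\end{proof}

\begin{ex}
In type $C_n^{(1)}$, take $r = 1$, $s = 4$ and $\ell = 2$. Then $S = \{\bon, 1\}$. Omitting the tensor signs and $u$, the crystal $Y(B_4)$ is the $0$-string $\bon\,\bon\,1\,1 \to \bon\,1\,1\,1 \to 1\,1\,1\,1$. The isomorphism matches it with the string $e_0^2\umax \to e_0\umax \to \umax$ of classically highest weight elements of $B^{1,4}$, which have weights $0$, $2\omega_1$, $4\omega_1$.
\end{ex}

The reduction theorem now follows.

\begin{thm}[{\cite[Thm.~3.8]{LS19}}]
\label{thm:main}
Let $B$ and $B'$ be tensor products of KR crystals of nonexceptional type, both of level bounded by $\ell$, with the same maximal weight. Then
\[
D_\ell(B) \iso D_\ell(B'), \qquad\qquad DD_\ell(B) \iso DD_\ell(B').
\]
\end{thm}

\begin{proof}
Let $\sum_r \lambda_r \omega_r$ be the maximal weight. By (K2), we can move any factor $B^{r,s}$ of $B$ to the right end. By Theorem~\ref{thm:single} and Lemma~\ref{lemma:replace}, we can then replace it with $(B^{r,1})^{\otimes s}$ without changing $D_\ell$. Doing so for each factor and reordering gives
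\[
D_\ell(B) \iso D_\ell\Bigl( \bigotimes_{r \in I_0} (B^{r,1})^{\otimes \lambda_r} \Bigr),
\]
and the same holds for $B'$. The bijection $\star$ of (K3) carries $DD_\ell$ of a product onto $D_\ell$ of the reversed product, reversing the arrows and replacing each color $i$ by $i^*$. Conjugating the isomorphism for the reversed products by $\star$ gives the second statement.
\end{proof}

\begin{remarks}
(1) The decomposition of all of $B \otimes u$ into Demazure crystals~\cite[Thm.~3.2]{LS19} is of independent interest. It is bypassed here, and we do not reprove it.

(2) Lemma~\ref{lemma:replace} and the proof of Theorem~\ref{thm:main} make no use of the type. So, for exceptional KR crystals that exist and satisfy (K1)--(K3), the extension of Theorem~\ref{thm:main} conjectured in~\cite{LS19} is equivalent to its single factor case.
\end{remarks}

\end{document}
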